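\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newcommand{\X}{X^{\circ}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

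\begin{document}

\title[Negative HSC along a foliation]{Negative holomorphic sectional curvature along a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a possibly singular foliation on a projective manifold $X$, endowed with a bounded metric whose holomorphic sectional curvature along the leaves is uniformly negative. When $\F=T_X$ and the metric is K\"ahler, a theorem of Guenancia asserts that $X$ is of general type. We prove that for arbitrary $\F$, the numerical dimension of $K_\F$ is at least the rank of $\F$. More precisely, $K_\F$ has a semipositive curvature current whose determinant along the leaves satisfies an optimal lower bound. The same holds for every subsheaf of $\F$, and hyperbolicity of $\F$ on a set of positive measure is enough. In the quasi-projective setting of Guenancia's theorem, we show that every torsion-free quotient of rank $r$ of the logarithmic cotangent bundle has a determinant of numerical dimension at least $r$.
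\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foliations}
Let $X$ be a projective manifold of dimension $n$, let $D$ be a simple normal crossing divisor, and let $\om$ be a K\"ahler metric on $\X:=X\setminus D$ with holomorphic sectional curvature at most $-\kappa<0$. Extending work of Wu--Yau \cite{WY} and Tosatti--Yang \cite{TY}, Guenancia \cite[Thm.~B]{Gue} proved that $K_X+D$ is big, and that $K_X$ is big when $\om$ is bounded. In the compact case, the curvature assumption has recently been removed. OpenAI \cite{OAI} showed that compact hyperbolic K\"ahler manifolds have ample canonical bundle, see also \cite{Iwa,LSWZ,Zha}. Qin--Tian \cite{QT} then dropped the K\"ahler condition and proved that all subvarieties are of general type.

These results assume negativity in every direction, and they concern the determinant of the whole tangent bundle. In this paper, we only assume negativity along a foliation, and we obtain positivity for each of its subsheaves.

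If $\V$ is a saturated subsheaf of a vector bundle, we set $K_\V:=(\det\V)^*$ and we write $\Sing\V$ for the locus where $\V$ is not a subbundle. A \emph{foliation} on a complex manifold $M$ is a saturated subsheaf $\F\subset T_M$ closed under the Lie bracket. A holomorphic disc $f:\Delta\to M$ with $f(0)\notin\Sing\F$ is \emph{tangent} to $\F$ if its germ at $0$ lies in a leaf; it may meet $\Sing\F$ elsewhere. By a \emph{Schwarz metric} for $(M,\F)$ we mean a measurable hermitian metric $\om$ on $\F$ over a set $\Omega\subset M\setminus\Sing\F$ of positive Lebesgue measure, such that
\begin{equation}\label{schwarz}
|f'(0)|_\om\le1\quad\text{for every disc $f:\Delta\to M$ tangent to $\F$ with $f(0)\in\Omega$.}
\end{equation}

Negative curvature provides such metrics. We normalize the curvature of $\lambda\, i\,dz\wedge d\bar z$ to be $-\lambda^{-1}(\log\lambda)_{z\bar z}$. Let $\om$ be a smooth hermitian metric on $\F$ over a Zariski open subset of $M$, locally bounded on $M$, whose restrictions to the leaves have Chern holomorphic sectional curvature at most $-\kappa$. For a tangent disc $f$ centered in that subset, $\lambda=|f'|^2_\om$ satisfies $(\log\lambda)_{z\bar z}\ge\kappa\lambda$ off a discrete set, hence everywhere in the weak sense as $\lambda$ is locally bounded. By the Ahlfors--Schwarz lemma, $\frac\kappa2\om$ is a Schwarz metric.

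We denote by $\nu(L)$ the numerical dimension of a pseudo-effective line bundle $L$, that is, the largest $j$ such that the movable intersection $\la c_1(L)^j\ra$ is non-zero \cite[\S3]{BDPP}. Thus $\nu(L)=n$ if and only if $L$ is big. The absolutely continuous part of a positive current $T$ is denoted by $T_\ac$.

\begin{thma}
Let $\F$ be a foliation on a projective manifold $X$, and assume that $(X,\F)$ has a Schwarz metric $\om$, defined on $\Omega$. Let $\V\subset\F$ be a saturated subsheaf of rank $r\ge1$.
\begin{enumerate}
\item[(i)] There is a closed positive current $T\in2\pi c_1(K_\V)$ such that
$$\det(T_\ac|_\V)\ge(r+1)^r\det(\om|_\V)\quad\text{almost everywhere on }\Omega,$$
and $\nu(K_\V)\ge r$.
\item[(ii)] If $\Omega$ is open and $\om$ is continuous, then $K_\V$ has a semipositively curved singular metric whose weights are locally bounded on $\Omega\setminus\Sing\V$.
\end{enumerate}
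In particular, $\nu(K_\F)\ge\rk\F$.
\end{thma}

Nothing is assumed about the singularities of $\F$ or about the transverse directions; for instance, $X$ may be uniruled. The sheaf $\V$ need not be integrable. The case $\V=\F=T_X$ gives back the bounded case of Guenancia's theorem, and the constant $n+1$ appears there in \cite{QT}. At the other end, for foliations by curves, Brunella \cite{Bru03} proved that the leafwise Poincar\'e metric, unless it is identically zero, induces a semipositively curved metric on $K_\F$. Theorem~A covers all the intermediate ranks, including foliations with transcendental leaves.

\medskip\noindent
\textit{Regular foliations.} If $\F$ is a subbundle and no leaf contains an entire curve, then Brody's lemma gives a continuous Schwarz metric on all of $X$. Hence $K_\F$ has a semipositive metric with bounded weights. It is therefore nef \cite{Dem}, and $c_1(K_\F)^{\rk\F}\ne0$.

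\medskip\noindent
\textit{Optimality.} Let $X=Y\times Z$, where $Y$ is a compact ball quotient of dimension $r$ with its metric $\om$ of holomorphic sectional curvature $-2$, and let $\V=\F$ be the pull-back of $T_Y$. Then $\nu(K_\V)=r$. Every closed positive current $T\in2\pi c_1(K_\V)$ comes from $Y$, where $\int_YT_\ac^r\le(r+1)^r\int_Y\om^r$ by \cite{Bou}. So both inequalities in (i) are sharp for every $r$. Moreover, $\nu$ cannot be replaced by the Kodaira dimension, which equals $-\infty$ for the tautological foliations on compact irreducible quotients of the bidisc \cite{Bru15}.

\subsection{The quasi-projective case}
Let us return to a metric on $\X$ with arbitrary behavior near $D$. If it is K\"ahler and its bisectional curvature is also non-positive, then $\Omega_X(\log D)$ is big by a result of Cadorel \cite{Cad}. Without that assumption, Guenancia's theorem combined with Campana--P\u aun \cite{CP} shows that the quotients of $\Omega_X(\log D)$ have pseudo-effective determinant. Our second result gives the optimal bound on their numerical dimension.

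\begin{thmb}
Let $X$ be a compact K\"ahler manifold and let $D$ be a reduced divisor with simple normal crossings. Assume that $(\X,T_{\X})$ has a continuous Schwarz metric $\om$ on a non-empty open set $\Omega\subset\X$; this holds if $\X$ carries a hermitian metric with holomorphic sectional curvature at most $-\kappa<0$. Then conclusions {\rm(i)} and {\rm(ii)} hold for every saturated subsheaf $\V\subset T_X(-\log D)$ of rank $r\ge1$. In particular,
$$\nu(\det\mathcal Q)\ge\rk\mathcal Q$$
for every non-zero torsion-free quotient $\mathcal Q$ of $\Omega_X(\log D)$.
\end{thmb}

The bigness of $K_X+D$ is the case $\mathcal Q=\Omega_X(\log D)$. We do not obtain the common generalization of the two theorems, with both a proper foliation and a boundary, cf.\ Remark~\ref{open}.

\medskip
The proofs use the variational method of \cite{OAI}: one maximizes a functional on holomorphic discs, penalized by the area, and varies the maximizer along a holomorphic frame which is unitary on the boundary. The additional penalization by a Green energy comes from \cite{LSWZ}. Testing against Gauduchon metrics in order to produce a current goes back to Lamari \cite{Lam} and is used for $K_X$ in \cite{QT}. Two further difficulties arise here.
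\begin{enumerate}
\item Discs tangent to $\F$ have bounded derivative, but they do not detect transverse positivity. Arbitrary discs do detect it, but their derivative is unbounded. We use discs having \emph{finite but very high contact} with a leaf at their center. Their derivative is almost bounded, and their boundary can still move in every direction. The deformations form a vector bundle containing the pull-back of $\F$, so that the singularities of $\F$ and $\V$ play no role.
\item In Theorem~B, the discs have to avoid $D$. We add a small Poincar\'e metric to the test metric, and compensate for it by a change of metric on $K_\V$ which has the favorable sign.
\end{enumerate}

\section{Proof of Theorem A}

\subsection{Setting}\label{setting}
Let $X,\F,\V,\om,\Omega$ be as in Theorem~A, and set $M:=X$, $p:=\rk\F$ and $L:=K_\V$. The inclusion of $\V$ defines a section
$$\sigma\in H^0(X,\Lambda^rT_X\otimes L)$$
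which vanishes exactly on $\Sing\V$. We identify a real $(1,1)$-form $\beta=i\sum\beta_{j\bar k}dz_j\wedge d\bar z_k$ with the hermitian form $\beta(v,w)=\sum\beta_{j\bar k}v_j\bar w_k$, and we write $\beta(v)=\beta(v,v)$. We set $dd^c=i\partial\bar\partial$, so that curvature forms of $L$ lie in $2\pi c_1(L)$.

On the unit disc, $dm$ is the Lebesgue measure divided by $\pi$, and $\la\chi\ra_\rho$ is the mean of a function $\chi$ on the circle $|z|=\rho$. If $\chi$ is continuous on $\overline\Delta$, smooth on $\Delta$, and $\chi_{z\bar z}$ is integrable, then Jensen's formula reads
\begin{equation}\label{jensen}
\la\chi\ra_1-\la\chi\ra_\rho=\int_\Delta\log\frac1{\max(|z|,\rho)^2}\;\chi_{z\bar z}\,dm\qquad(0\le\rho<1).
\end{equation}
For a holomorphic disc $f$, we set
$$P_\beta(f):=\int_\Delta\log\frac1{|z|^2}\;\beta(f')\,dm.$$
A \emph{closed disc} is one which is holomorphic in a neighborhood of $\overline\Delta$.

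\begin{lemm}\label{psef}
The line bundle $L$ is pseudo-effective.
\end{lemm}

\begin{proof}
Otherwise, by \cite{BDPP}, $\V$ has positive slope with respect to some movable class. The maximal destabilizing subsheaf $\mathcal G\subset\F$ then has slope $\mu>0$. The Lie bracket induces an $\mathcal O_X$-linear map $\Lambda^2\mathcal G\to\F/\mathcal G$. This map vanishes, since modulo torsion its source is zero or semistable of slope $2\mu>\mu$ \cite{GKP}. So $\mathcal G$ is a semistable foliation of positive slope. By \cite[Thm.~1.1]{CP}, its leaves are algebraic and the closure of a general leaf is rationally connected. Hence almost every point of $X$ is of the form $f(0)$ for a map $f:\C\to X$ tangent to $\F$ with $f'(0)\neq0$. This contradicts \eqref{schwarz}.
\end{proof}

Everything rests on the following comparison of volume forms on $\V$.

\begin{prop}\label{main}
In the setting \ref{setting}, let $G_0$ be a smooth hermitian metric on $X$ and let $h$ be a smooth metric on $L$, with curvature $\theta$. Assume that
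$$|\sigma|_{G_0,h}<1\quad\text{and}\quad\tr_{G_0}\theta\le r(r+1)\quad\text{on }X.$$
Then, for almost every $x\in\Omega$ and every closed disc $f_0$ in $M$ centered at $x$,
$$\log|\sigma(x)|^2_{\om,h}\le P_\theta(f_0).$$
In particular, $|\sigma|_{\om,h}\le1$ almost everywhere on $\Omega$.
\end{prop}

Recall that a hermitian metric $G$ on $X$ is \emph{Gauduchon} if $dd^cG^{n-1}=0$. Let us fix a smooth metric $h_0$ on $L$, with curvature $\theta_0$.

\begin{coro}\label{degree}
In the setting \ref{setting}, every Gauduchon metric $G$ on $X$ satisfies
$$r(r+1)\int_\Omega\Big(\frac{\det\om|_\V}{\det G|_\V}\Big)^{1/r}G^n\le\int_X\tr_G\theta_0\cdot G^n.$$
\end{coro}

Theorem~A will follow from these two statements by duality.

\subsection{Proof of the volume estimate}\label{proofmain}

\begin{proof}[Proof of Proposition~\ref{main}]
By Lemma~\ref{psef}, there is a $\theta$-psh function $\varphi_0\le0$ on $X$. We fix a point $x\in\Omega$ with $\sigma(x)\ne0$ and $\varphi_0(x)>-\infty$, a small number $\delta>0$, and $\tau\in(0,1)$.

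\step{Step 1. Auxiliary metrics}
Let $g$ be a K\"ahler metric on $X$, and set
$$G:=G_0+\delta g,\qquad h_\delta:=h,\qquad\Theta:=\theta+\delta g.$$
From Step 3 on, we will only use the following properties of these objects.
\begin{enumerate}
\item[(a)] The metric $g$ is a complete K\"ahler metric on $M$ with bounded curvature. Smooth forms on $X$ are bounded with respect to $g$, and so is the Chern--Ricci form $\Ric G$ of $G=G_0+\delta g$.
\item[(b)] The metric $h_\delta$ on $L|_M$ is smooth, and $|\sigma|_{G,h_\delta}\le1$.
\item[(c)] The form $\Theta$ is smooth and closed on $M$, bounded with respect to $g$, and not smaller than the curvature of $h_\delta$. Moreover, $\tr_G\Theta\le r(r+1)+C_1\delta$ with $C_1$ independent of $\delta$.
\item[(d)] When $\delta\to0$, one has $h_\delta\to h$ and $\Theta\to\theta$ locally uniformly on $M$.
\end{enumerate}
For a disc $f:\Delta\to M$, we set $e:=|f'|^2_g$ and we define its area and Green energy by
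$$A(f):=\int_\Delta e\,dm,\qquad B(f):=\int_\Delta e\cdot\mathsf Ke\,dm,$$
where
$$\mathsf Ke(z):=\int_\Delta\log\Big|\frac{1-z\bar w}{z-w}\Big|^2e(w)\,dm(w).$$
Thus $(\mathsf Ke)_{z\bar z}=-e$. By (a), one has $e_{z\bar z}\ge-Ce^2$. The mean value inequality \cite[\S4.3]{MS} then provides $\ep_0>0$ such that for every Euclidean disc $\Delta(z,\rho)\subset\Delta$,
\begin{equation}\label{epsreg}
\int_{\Delta(z,\rho)}e\,dm<\ep_0\quad\Longrightarrow\quad e(z)\le\frac C{\rho^2}\int_{\Delta(z,\rho)}e\,dm.
\end{equation}

\step{Step 2. Discs having high contact with a leaf}
Let $(y,t)\in\C^p\times\C^{n-p}$ be coordinates centered at $x$ in which the leaves are the level sets of $t$. For $k\ge1$, let $\mathcal D_k$ be the set of holomorphic maps $f:\Delta\to M$ such that
$$f(0)=x,\qquad t\circ f=O(z^{k+1}),\qquad A(f)+B(f)<+\infty.$$
These satisfy $f'(0)\in\F_x$. Let $\Pi:\F_x\to\V_x$ be the $\om$-orthogonal projection, and set
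$$\Psi(v):=-(r+1)\log\big(1-\min\{\tau^2|\Pi v|^2_\om,\tau\}\big),\qquad v\in\F_x.$$
This function is non-negative, bounded and Lipschitz, and it is smooth where $|v|^2_\om<1/\tau$. For $0<\eta\le1$, we consider on $\mathcal D_k$ the functionals
$$J(f):=\Psi(f'(0))-P_\Theta(f),\qquad J_\eta:=J-\eta(A+B).$$
They vanish at the constant disc. We claim that for some $k$ independent of $\eta$, every $f\in\mathcal D_k$ satisfies
\begin{gather}
J_\eta(f)\le C_\eta-\tfrac\eta2\big(A(f)+B(f)\big),\label{coercive}\\
J(f)\ge0\quad\Longrightarrow\quad|f'(0)|^2_\om<1/\tau.\label{inside}
\end{gather}

Jensen's inequality for $\varphi_0\circ f$ gives $P_\theta(f)\ge\varphi_0(x)$. Therefore
$$J(f)\le\sup\Psi-\varphi_0(x)-\delta P_g(f),$$
which proves \eqref{coercive}. If \eqref{inside} failed for every $k$, we would get discs $f_k\in\mathcal D_k$ with $P_g(f_k)\le C$ and $|f_k'(0)|^2_\om\ge1/\tau$. The area of $f_k$ on $|z|<\rho$ is at most $C/\log\rho^{-2}$. It is thus bounded for each $\rho<1$, and less than $\ep_0$ for $\rho$ small. By \eqref{epsreg} and the compactness of $X$, a subsequence converges locally uniformly outside a discrete subset of $\Delta$ which does not contain $0$. The limit has locally finite area, so it extends to a holomorphic map $f:\Delta\to X$ by removal of singularities \cite[Ch.~4]{MS}. As $t\circ f$ vanishes to infinite order at $0$, this disc is tangent to $\F$. But $|f'(0)|_\om>1$, which contradicts \eqref{schwarz}.

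We fix such an integer $k$. From now on, constants $C$ may depend on $x,\delta,\tau$ and $k$.

\step{Step 3. Existence and regularity of a maximizer}
By \eqref{coercive}, $A$ and $B$ are bounded along a maximizing sequence for $J_\eta$. For $z$ in a compact subset of $\Delta$ and $\rho$ small, one has
$$B(f)\ge\log\frac1\rho\cdot\Big(\int_{\Delta(z,\rho)}e\,dm\Big)^2.$$
So \eqref{epsreg} bounds the derivatives locally uniformly. As $g$ is complete, a subsequence converges locally uniformly to a disc $f$ in $M$. The terms $A$ and $B$ are lower semicontinuous by Fatou's lemma. The term $P_\Theta$ converges, because the areas are bounded and $\log|z|$ vanishes on $\partial\Delta$. Hence $f=f_\eta$ belongs to $\mathcal D_k$ and maximizes $J_\eta$.

Let us study $f$ near a point of $\partial\Delta$. In this paragraph, constants may depend on $f$ and $\eta$ but not on that point. Identify $\Delta$ with the upper half-plane $\mathbb H$, so that the center corresponds to $w=i$ and the boundary point to $w=0$. Let $\mu$ be the image of the measure $e\,dm$, and set $a(d):=\mu(\{|w|\le d\})$. For $0<d<\frac12$, the map
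$$\phi_d(w):=\frac{w+d^2/w}{1-d^2}$$
is a biholomorphism from $\mathbb H_d:=\mathbb H\cap\{|w|>d\}$ onto $\mathbb H$, with $\phi_d(i)=i$ and $\phi_d'(i)=1+O(d^2)$. The disc $f\circ\phi_d^{-1}$ belongs to $\mathcal D_k$. Its area is $A(f)-a(d)$, and its Green energy is at most $B(f)$ since Green functions increase with the domain.

Let $\gamma(w)=\log\big|\frac{w+i}{w-i}\big|^2$, and let $\gamma_d$ be the function $\gamma\circ\phi_d$ extended by zero. One has $\gamma\le16\operatorname{Im}w$ for $|w|\le\frac12$. By the maximum principle, $\gamma-\gamma_d\le16d^2\operatorname{Im}w/|w|^2$ on $\mathbb H_d$. Thus $0\le\gamma-\gamma_d\le16\min\{d,d^2/|w|\}$ on $\mathbb H$, and the inequality $J_\eta(f\circ\phi_d^{-1})\le J_\eta(f)$ yields
$$\eta\,a(d)\le Cd^2+C\int\min\Big\{d,\frac{d^2}{|w|}\Big\}\,d\mu=Cd^2\Big(1+\int_d^\infty\frac{a(\rho)}{\rho^2}\,d\rho\Big).$$
As $a$ is bounded, this first gives $a(d)\le Cd$, and then $a(d)\le Cd^2\log(1/d)$. By \eqref{epsreg}, we get $|f'(z)|_g^2\le C\log\frac1{1-|z|}$ near $\partial\Delta$. Since $g$ is complete, $f$ extends to a map $\overline\Delta\to M$ of class $C^\alpha$ for every $\alpha<1$.

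We fix $\alpha\in(\frac34,1)$. By Cauchy's estimates, a holomorphic function of class $C^\alpha$ on $\overline\Delta$ has its derivative in $L^4$.

\step{Step 4. Deforming the maximizer}
By Forstneri\v c's theorem \cite[Thm.~1.2]{For}, the graph of a continuous map $\overline\Delta\to M$ which is holomorphic on $\Delta$ has a neighborhood in $\C\times M$ that is biholomorphic over $\C$ to an open subset of $\C\times\C^n$. We may thus write $f(z)=\Phi(z,w(z))$, where $\Phi$ is holomorphic and locally invertible in its second variable. This trivializes $f^*T_M$.

Let $\mathcal E\subset f^*T_M$ be the sheaf of sections $s$ such that $dt(s)=O(z^k)$ at the origin. It agrees with $f^*T_M$ away from $0$, and near $0$ it has the frame
\begin{equation}\label{frame}
\partial_{y_1},\dots,\partial_{y_p},\ z^k\partial_{t_1},\dots,z^k\partial_{t_{n-p}}.
\end{equation}
In our trivialization it extends to a locally free, hence free, subsheaf of $\mathcal O_\C^n$. The Gram matrix for $G$ of a global frame is positive definite and of class $C^\alpha$ on $\partial\Delta$. By the classical factorization theorem \cite{CG}, any such matrix function equals $Q^*Q$ for some $Q:\overline\Delta\to\mathrm{GL}_n(\C)$ of class $C^\alpha$ which is holomorphic on $\Delta$. So $\mathcal E$ has a holomorphic frame $W_1,\dots,W_n$, of class $C^\alpha$ on $\overline\Delta$, which is $G$-orthonormal on $\partial\Delta$. Viewed in $T_{M,x}$, the vectors $W_j(0)$ belong to $\F_x$.

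Set $s_j:=zW_j$. The conditions $f(0)=x$ and $t\circ f=O(z^{k+1})$ define a submanifold of the space of $k$-jets at $0$, and the $k$-jet of $s_j$ is tangent to it. Hence there are $\C^n$-valued polynomials $R_{j,\zeta}$ of degree at most $k$, holomorphic in $\zeta$ and of size $O(\zeta^2)$, such that
$$f_{j,\zeta}(z):=\Phi\big(z,w(z)+\zeta s_j(z)+R_{j,\zeta}(z)\big)$$
belongs to $\mathcal D_k$ for small $\zeta\in\C$. For a functional $I$, we write
$$\mathcal LI:=\sum_{j=1}^n\partial_\zeta\partial_{\bar\zeta}\,I(f_{j,\zeta})\big|_{\zeta=0}.$$
Let $\beta$ be a smooth closed real $(1,1)$-form on $M$. As $w'$ and $s_j'$ are in $L^4$, the map $\zeta\mapsto\beta(f'_{j,\zeta})$ is smooth with values in $L^2(\Delta)$. Using a local potential of $\beta$, one finds that at $\zeta=0$,
\begin{equation}\label{closed}
\partial_\zeta\,\beta(f'_{j,\zeta})=\big(\beta(s_j,f')\big)_z,\qquad\partial_\zeta\partial_{\bar\zeta}\,\beta(f'_{j,\zeta})=\big(\beta(s_j)\big)_{z\bar z}.
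\end{equation}
Moreover $J(f)\ge J_\eta(f)\ge0$, so $\Psi$ is smooth near $f'(0)$ by \eqref{inside}. Thus $J_\eta(f_{j,\zeta})$ is smooth in $\zeta$, and maximality gives
\begin{equation}\label{maximal}
\mathcal L\Psi\le\mathcal LP_\Theta+\eta(\mathcal LA+\mathcal LB).
\end{equation}

\step{Step 5. The main terms}
The sections $s_j$ vanish at $0$ and are $G$-orthonormal on $\partial\Delta$. By \eqref{closed}, \eqref{jensen} and (c),
\begin{equation}\label{LP}
\mathcal LP_\Theta=\big\la(\tr_G\Theta)\circ f\big\ra_1\le r(r+1)+C_1\delta.
\end{equation}

We turn to $\Psi$. The derivative of $f'_{j,\zeta}(0)$ at $\zeta=0$ is $W_j(0)$. Set $v_j:=\Pi W_j(0)\in\V_x$. For a multi-index $I$ of length $r$, let $v_I$ and $W_I$ be the corresponding wedge products. The complex Hessian of $\Psi|_{\V_x}$ has determinant $(r+1)^r\tau^{2r}\exp\Psi$ with respect to $\om$. The arithmetic--geometric mean inequality and the Cauchy--Binet formula give
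\begin{equation}\label{amgm}
\mathcal L\Psi\ge r(r+1)\tau^2\Big(\exp\Psi(f'(0))\cdot\sum_I|v_I|^2_\om\Big)^{1/r}.
\end{equation}
Near $x$, the section $\sigma$ takes its values in $\Lambda^r\F\otimes L$. By \eqref{frame}, $\sigma\circ f$ is therefore a holomorphic section of $\Lambda^r\mathcal E\otimes f^*L$ on the whole disc, and we can write
$$\sigma\circ f=\sum_IW_I\otimes c_I,\qquad c_I\in H^0(\Delta,f^*L).$$
The function $\ell:=\log\sum|c_I|^2_{h_\delta}$ is non-positive on $\partial\Delta$ by (b), and $\ell_{z\bar z}\ge-\Theta(f')$ by (c). Hence $\ell(0)\le P_\Theta(f)$. On the other hand, $\Lambda^r\Pi$ fixes $\sigma(x)$, so that $\sigma(x)=\sum v_I\otimes c_I(0)$. By the Cauchy--Schwarz inequality,
$$|\sigma(x)|^2_{\om,h_\delta}\le\exp P_\Theta(f)\cdot\sum_I|v_I|^2_\om.$$
Together with \eqref{amgm}, this gives an estimate in which $k$ does not appear:
\begin{equation}\label{LPsi}
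\mathcal L\Psi\ge r(r+1)\tau^2\big(|\sigma(x)|^2_{\om,h_\delta}\exp J(f)\big)^{1/r}.
\end{equation}

\step{Step 6. The error terms}
We claim that, with $C$ independent of $\eta$,
\begin{equation}\label{error}
\mathcal LA+\mathcal LB\le C\big(1+A(f)\big).
\end{equation}
Set $u:=\mathsf Ke$. As $e\in L^2$, this non-negative function is continuous on $\overline\Delta$ and vanishes on $\partial\Delta$.

We start with $B$. Fix $j$, and set $b:=g(s_j,f')$, $c:=|s_j|_g^2$ and $v:=\mathsf K(b_z)$. By \eqref{closed}, the contribution of this index to $\mathcal LB$ is
$$2\int u\,c_{z\bar z}\,dm+2\int b_z\,\bar v\,dm.$$
If $\tilde c$ is the harmonic function equal to $c$ on $\partial\Delta$, the first integral equals $\int e\,(\tilde c-c)\,dm$. As $v\in W_0^{1,2}(\Delta)$ and $v_{z\bar z}=-b_z$, the second one equals both $\int|v_{\bar z}|^2dm$ and $-\int b\,\overline{v_{\bar z}}\,dm$. It is thus at most $\int|b|^2dm\le\int e\,c\,dm$. Since $c\le1/\delta$ on $\partial\Delta$, we obtain $\mathcal LB\le2nA(f)/\delta$.

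To deal with $A$, we set
$$\operatorname{fl}(\chi):=\lim_{\rho\to1}\frac{\la\chi\ra_1-\la\chi\ra_\rho}{\log\rho^{-2}}.$$
For $\chi$ as in \eqref{jensen}, this limit exists and equals $\int\chi_{z\bar z}\,dm$. With $\chi_1:=\sum|s_j|^2_G$ and $\chi_0:=\sum|s_j|^2_{G_0}$, formula \eqref{closed} gives
$$\delta\cdot\mathcal LA=\operatorname{fl}(\chi_1-\chi_0).$$
The functions $(\chi_0)_{z\bar z}$ and $(\chi_1)_{z\bar z}$ are at most quadratic in $w'$ and the $s_j'$, so they are integrable. Let $\Gamma$ be the Gram determinant of the $s_j$ for $G$. Then $\chi_1\ge n+\log\Gamma$, with equality on $\partial\Delta$. The section $s_1\wedge\dots\wedge s_n$ vanishes only at $0$, to order $n+(n-p)k$. Therefore
$$\operatorname{fl}(\chi_1)\le\operatorname{fl}(\log\Gamma)=n+(n-p)k-\int(\Ric G)(f')\,dm\le C\big(1+A(f)\big).$$
Next, $G_0$ is smooth on the compact manifold $X$, so $(\log\chi_0)_{z\bar z}\ge-Ce$. Hence $\chi_0\exp(-Cu)$ is subharmonic, and it agrees with $\chi_0$ on $\partial\Delta$. It follows that
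$$\la\chi_0\ra_1-\la\chi_0\ra_\rho\ge-\big\la\chi_0\,(1-\exp(-Cu))\big\ra_\rho\ge-C\,\la u\ra_\rho\max_{|z|=\rho}\chi_0.$$
Now $\la u\ra_\rho\le A(f)\log\rho^{-2}$ by \eqref{jensen}, and $\chi_0\le n$ on $\partial\Delta$. So $\operatorname{fl}(\chi_0)\ge-CA(f)$, and \eqref{error} is proved.

\step{Step 7. Conclusion}
Combining \eqref{maximal}, \eqref{LP}, \eqref{LPsi} and \eqref{error}, we get
\begin{equation}\label{final}
r(r+1)\tau^2\big(|\sigma(x)|^2_{\om,h_\delta}\exp J(f_\eta)\big)^{1/r}\le r(r+1)+C_1\delta+C\eta\big(1+A(f_\eta)\big).
\end{equation}
As $J_\eta(f_\eta)\ge0$, one has $\eta A(f_\eta)\le J(f_\eta)$. Since $\sigma(x)\ne0$, inequality \eqref{final} shows that $J(f_\eta)$ is bounded independently of $\eta$. When $\eta$ decreases to $0$, the number $\max J_\eta=J_\eta(f_\eta)$ increases to $S:=\sup_{\mathcal D_k}J$, which is therefore finite. From $J_\eta(f_\eta)\le J(f_\eta)\le S$ we deduce that $J(f_\eta)\to S$ and $\eta A(f_\eta)\to0$. Hence
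$$\tau^2\big(|\sigma(x)|^2_{\om,h_\delta}\exp S\big)^{1/r}\le1+C_1\delta.$$
Let $f_0$ be any closed disc in $M$ centered at $x$. The disc $z\mapsto f_0(z^{k+1})$ belongs to $\mathcal D_k$, and $P_\Theta$ takes the same value on both discs. So $S\ge-P_\Theta(f_0)$, and
$$\tau^2\big(|\sigma(x)|^2_{\om,h_\delta}\exp(-P_\Theta(f_0))\big)^{1/r}\le1+C_1\delta.$$
Letting $\tau\to1$ and $\delta\to0$ and using (d), we obtain the first assertion. The second one is the case of a constant disc.
\end{proof}

\subsection{End of the proof}\label{end}

\begin{proof}[Proof of Corollary~\ref{degree}]
Let $\ep>0$ and $\Sigma:=|\sigma|^2_{G,h_0}+\ep$. Let $c\ge0$ be a constant such that
$$\chi:=\tr_G(\theta_0+dd^c\log\Sigma)+c$$
has positive mean with respect to $G^n$. The equation
$$r\tr_Gdd^c\varphi+\chi=r(r+1)\exp\varphi$$
has a smooth solution, by the method of sub- and supersolutions. Indeed, large constants are supersolutions. As $G$ is Gauduchon, there is a smooth function for which the left-hand side equals the mean of $\chi$, and subtracting a large constant from it gives a subsolution.

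The metrics $G_0:=\exp(\varphi)\,G$ and $h:=\exp(-r\varphi)\,\Sigma^{-1}h_0$ satisfy the assumptions of Proposition~\ref{main}. Hence $\exp\varphi\ge(|\sigma|^2_{\om,h_0}/\Sigma)^{1/r}$ almost everywhere on $\Omega$. Integrating the equation, we find
$$r(r+1)\int_\Omega\Big(\frac{|\sigma|^2_{\om,h_0}}{|\sigma|^2_{G,h_0}+\ep}\Big)^{1/r}G^n\le\int_X\chi\,G^n=\int_X(\tr_G\theta_0+c)\,G^n.$$
The left-hand side is positive and independent of $c$. If $\int_X\tr_G\theta_0\cdot G^n$ were non-positive, we could choose $c$ so as to make the right-hand side arbitrarily small. So this integral is positive and we may take $c=0$. It remains to let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) For $x\in\Omega\setminus\Sing\V$, let $\mathcal C_x$ be the set of semipositive $(1,1)$-forms $\beta$ on $T_{X,x}$ with $\det\beta|_\V\ge(r+1)^r\det\om|_\V$. For every hermitian metric $G$ on $T_{X,x}$, one has
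\begin{equation}\label{inf}
\inf_{\beta\in\mathcal C_x}\tr_G\beta=r(r+1)\Big(\frac{\det\om|_\V}{\det G|_\V}\Big)^{1/r}.
\end{equation}
This follows from the arithmetic--geometric mean inequality on $\V_x$; the infimum is attained by a multiple of the pull-back of $G|_\V$ under the $G$-orthogonal projection. For a smooth strictly positive $(n-1,n-1)$-form $\gamma$ on $X$, set
$$q(\gamma):=\int_{\Omega\setminus\Sing\V}\ \inf_{\beta\in\mathcal C_x}\beta\wedge\gamma.$$
The function $q$ is non-negative, concave, homogeneous and increasing. If $dd^c\gamma=0$, then $\gamma$ is a positive multiple of $G^{n-1}$ for a Gauduchon metric $G$. In that case, \eqref{inf} and Corollary~\ref{degree} give $q(\gamma)\le\int_X\theta_0\wedge\gamma$. By monotonicity and homogeneity, $q$ is thus finite and continuous.

Consequently, the open convex set $\{(\gamma,a):\gamma>0,\ a<q(\gamma)\}$ does not meet the linear subspace $\{(\gamma,\int_X\theta_0\wedge\gamma):dd^c\gamma=0\}$. By the Hahn--Banach theorem, there are a real $(1,1)$-current $T$ and a number $\lambda$ such that $\int T\wedge\gamma-\lambda a$ is positive on the first set and zero on the second. Letting $a\to-\infty$ shows that $\lambda\ge0$. The existence of a Gauduchon metric excludes $\lambda=0$, so we may assume that $\lambda=1$.

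Then $\int T\wedge\gamma\ge q(\gamma)$ for all $\gamma>0$, and in particular $T$ is positive. Moreover, $T-\theta_0$ annihilates all $dd^c$-closed forms. It is therefore $dd^c$-exact, since $dd^c$ has closed range. So $T$ is a closed positive current in $2\pi c_1(L)$.

Multiplying $\gamma$ by arbitrary positive functions, we see that $T_\ac\wedge\gamma\ge\inf_{\beta\in\mathcal C_x}\beta\wedge\gamma$ almost everywhere on $\Omega$. Let $\gamma$ run through a countable dense set. We find that for almost every $x\in\Omega$, the number $\tr_GT_\ac(x)$ is at least \eqref{inf} for all hermitian metrics $G$ on $T_{X,x}$. We take for $G$ the orthogonal sum of $T_\ac|_\V+\ep\om|_\V$ and of a metric on a complement of $\V_x$, and we let the latter tend to infinity. This gives
$$r\ge r(r+1)\Big(\frac{\det\om|_\V}{\det(T_\ac|_\V+\ep\om|_\V)}\Big)^{1/r},$$
and the required bound follows when $\ep\to0$.

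In particular, $\int_XT_\ac^r\wedge H^{n-r}>0$ for a K\"ahler form $H$ on $X$. By Demailly's regularization theorem in the form of \cite[Thm.~2.4]{Bou}, there are currents $T_j\ge-\ep_jH$ with analytic singularities in the class of $T$, such that $\ep_j\to0$ and $(T_j)_\ac\to T_\ac$ almost everywhere. The definition of the movable intersection and Fatou's lemma give
$$(2\pi)^r\la c_1(L)^r\ra\cdot\{H\}^{n-r}\ge\int_XT_\ac^r\wedge H^{n-r}>0.$$
Hence $\nu(L)\ge r$.

\smallskip
(ii) Choose $G_0$ and $h$ as in Proposition~\ref{main}; any two metrics will do after multiplication by suitable constants. For $x\in M$, let $\varphi(x)\le0$ be the infimum of $P_\theta$ over the closed discs in $M$ centered at $x$. By the disc envelope theorem of Poletsky and Rosay, in the form given in \cite{Mag} and \cite[Thm.~1.2]{LSWZ}, $\varphi$ is either $\theta$-psh on $M$ or identically $-\infty$. Proposition~\ref{main} shows that $\varphi\ge\log|\sigma|^2_{\om,h}$ almost everywhere on $\Omega$. This holds everywhere on $\Omega$ by upper semicontinuity. So $\exp(-\varphi)\,h$ is the required metric.
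\end{proof}

\section{The quasi-projective case}

\subsection{Setting}
Let $X,D,\V,\om,\Omega$ be as in Theorem~B. We now set $M:=\X$, $\F:=T_M$ and $L:=K_\V$, so that $p=n$. The inclusion of $\V$ defines a section $\sigma$ of $\Lambda^rT_X(-\log D)\otimes L$. Its norm for a hermitian metric on $X$ is by definition that of its image in $\Lambda^rT_X\otimes L$.

\begin{prop}\label{mainlog}
The statement of Proposition~\ref{main} holds in this setting.
\end{prop}

Section~\ref{end} uses only that statement and the fact that $X$ is compact K\"ahler. The function $\varphi$ constructed there for (ii) is bounded above on $M$, so it extends to a $\theta$-psh function on $X$. Hence Proposition~\ref{mainlog} implies Theorem~B, whose last assertion is the case $\V=\mathcal Q^*$.

\subsection{Proof of Proposition~\ref{mainlog}}
We fix $x\in\Omega$ with $\sigma(x)\ne0$. We have to construct $g$, $h_\delta$ and $\Theta$ satisfying (a)--(d), and to prove \eqref{coercive} and \eqref{inside} without Lemma~\ref{psef}.

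\step{Step 1.}
Let $H$ be a K\"ahler form on $X$. Let $\varsigma_i$ be sections defining the components of $D$, and choose smooth metrics such that $\log|\varsigma_i|^2\le-1$. For $a>0$ small, we set
$$\psi:=-a\sum_i\log(-\log|\varsigma_i|^2)\le0,\qquad g:=H+dd^c\psi.$$
Then $g\ge\frac12H$ is a complete K\"ahler metric of Poincar\'e type on $M$. In the usual quasi-coordinates \cite{Kob}, $g$ is uniformly equivalent to the Euclidean metric, and both $g$ and the smooth forms on $X$ have bounded derivatives of all orders. This proves (a) for $G:=G_0+\delta g$.

Choose $C_0>0$ such that $\theta+C_0G_0\ge0$, and set
$$h_\delta:=\exp(C_0\delta\psi)\,h,\qquad\Theta:=\theta-C_0\delta\,dd^c\psi.$$
The form $\Theta$ is the curvature of $h_\delta$, it is bounded with respect to $g$, and (d) is clear. The coefficients of $g$ in local frames of $T_X(-\log D)$ are bounded. Hence $|\sigma|^2_{G,h}\le|\sigma|^2_{G_0,h}+O(\delta)$ uniformly on $M$. As $h_\delta\le h$, property (b) holds for small $\delta$. Finally,
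$$\Theta=(\theta+C_0G_0)-C_0G+C_0\delta H.$$
Since $G\ge G_0$, we get
$$\tr_G\Theta\le\tr_{G_0}(\theta+C_0G_0)-nC_0+C_0\delta\tr_{G_0}H\le r(r+1)+C_1\delta,$$
which completes the proof of (c).

\step{Step 2.}
There is no transverse coordinate, so the contact condition is empty and we take $k=1$. Property \eqref{inside} follows directly from \eqref{schwarz}.

Let $f\in\mathcal D_1$. Composing with automorphisms of $\Delta$, we deduce from \eqref{schwarz} that $|f'(z)|_\om\le(1-|z|^2)^{-1}$ whenever $f(z)\in\Omega$. As $\om$ is continuous near $x$, there is $\rho_0>0$ independent of $f$ such that $f$ maps $\{|z|\le\rho_0\}$ into a fixed compact neighborhood of $x$ in $\Omega$. In particular, $e\le C$ on that disc. Choose $\rho_1\in(\rho_0,1)$ so close to $1$ that the annulus $|z|>\rho_1$ contributes at most $\frac\eta2A(f)$ to $|P_\Theta(f)|$, for every $f$. Let $A_1$ be the area of $f$ on $|z|\le\rho_1$. The Green function is bounded below by a positive constant on compact subsets of $\Delta\times\Delta$, so $A_1^2\le C_\eta B(f)$. Therefore
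$$|P_\Theta(f)|\le C+CA_1+\tfrac\eta2A(f)\le C'_\eta+\tfrac\eta2\big(A(f)+B(f)\big).$$
As $\Psi$ is bounded, \eqref{coercive} follows.

\step{Steps 3--7.}
These steps rely only on (a)--(d), \eqref{coercive} and \eqref{inside}, so they apply as written. This proves Proposition~\ref{mainlog}, hence Theorem~B. \qed

\begin{rema}\label{open}
It is natural to ask whether $\nu(K_\F)\ge\rk\F$ for every saturated involutive subsheaf $\F\subset T_X(-\log D)$ such that $(\X,\F)$ has a Schwarz metric. We have not proved this. The compactness argument in Step~2 of Section~\ref{proofmain} does not apply, because a limit of discs avoiding $D$ may meet $D$ at a point where a rational curve contained in $D$ bubbles off.
\end{rema}

\end{document}
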